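\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MEK}{\textup{\textsc{Min-Element-Knapsack}}}
\newcommand{\MKK}{\textup{\textsc{Min}-$k$-\textsc{Knapsack}}}
\newcommand{\MKM}{\textup{\textsc{Min}-$k$-\textsc{Matroid}}}
\newcommand{\MBC}{\textup{\textsc{MinBasis-Cardinality}}}
\newcommand{\UG}{\textup{\textsc{UnitGreedy}}}
\newcommand{\TG}{\textup{\textsc{TailsGreedy}}}

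\title{Probing to Minimize with One Search and Split Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Gupta and Williams gave bicriteria approximations for adaptively probing random weights so as to minimize the smallest weight found, the sum of the $k$ smallest, or the weight of a matroid basis. We give a short, self-contained proof of all four of their theorems.

Two ideas remove most of the work. The first is a single inequality, valid on every outcome, that reduces each problem to threshold problems. The second is to split a coin of cost $c$ into $c$ parallel coins of unit cost, which turns a knapsack constraint into a cardinality constraint. The shorter proof also gives better bounds. The approximation factor is $4$ for all four problems, and can be lowered to $1+\varepsilon$. A factor $\log\log m\cdot\log k$ in the resource augmentation becomes $\log\log m+\log k$.
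\end{abstract}

\section{Introduction}

Suppose that each element $e$ of a finite set $\U$ has a hidden weight $X_e$, and that the weights are independent with known distributions on $\{0,1,\dots,m\}$. Probing an element reveals its weight. A \emph{policy} $\pi$ probes elements one at a time, and may use the weights it has seen to choose the next one. It is \emph{admissible} if its final set $S^\pi$ always lies in a given family $\F$ of feasible sets. We want to minimize $\E[f(S^\pi)]$, where the basic objective is
\[
f(S)=\min_{e\in S}X_e .
\]
For instance, a laboratory with a fixed budget might synthesize candidate catalysts one after another, hoping to end with one whose reaction time is short.

Goel, Guha and Munagala~\cite{GGM} studied this problem when the set must be chosen in advance. Wang, Gupta and Williams~\cite{WGW} showed that adaptive policies can be arbitrarily better, and gave algorithms that compete with the best adaptive policy for the basic problem and three extensions. Their proofs combine a binary search over thresholds with a separate analysis of each threshold problem, the longest of which is an inductive comparison of decision trees. Here we show that much less is needed.

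\subsection{Our results}

Let $\OPT$ be the least value of $\E[f(S^\pi)]$ over admissible policies. As in~\cite{WGW}, a policy is an \emph{$(\alpha,\beta)$-approximation} if its expected objective is at most $\alpha\cdot\OPT$ and the set it probes is always a union of at most $\beta$ feasible sets. Logarithms are base $2$, and are read as at least $1$ inside $O(\cdot)$. All our policies are efficient: each consists of a few greedy scans of sorted lists.

In the \MEK\ problem, the objective is the smallest weight probed. Each element has a cost $c_e$, and a set is feasible if its total cost is at most $B$.

\begin{restatable}{theorem}{thmone}\label{thm:one}
\MEK\ has an efficient adaptive $(4,\,O(\log\log m))$-approximation.
\end{restatable}

The \MKK\ problem has the same constraint, and its objective is the sum of the $k$ smallest weights probed.

\begin{restatable}{theorem}{thmtwo}\label{thm:two}
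\MKK\ has an efficient adaptive $(4,\,O((\log\log m+\log k)\log k))$-approximation.
\end{restatable}

The \MKM\ problem keeps this objective, and its feasible sets are the independent sets of a matroid.

\begin{restatable}{theorem}{thmthree}\label{thm:three}
\MKM\ has an efficient adaptive $(4,\,O(\log\log m+\log k))$-approximation.
\end{restatable}

In the \MBC\ problem we may probe any $B$ elements. The objective is the least weight of a basis, among the probed elements, of a given matroid of rank $k$.

\begin{restatable}{theorem}{thmfour}\label{thm:four}
\MBC\ has an efficient adaptive $(4,\,O(\log\log m+\log k))$-approximation.
\end{restatable}

These imply Theorems 1--4 of~\cite{WGW}, as the table shows. Appendix~\ref{sec:eps} lowers each factor $4$ to $1+\varepsilon$.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Problem & In \cite{WGW} & Here\\
\midrule
\MEK & $(4,O(\log\log m))$ & $(4,O(\log\log m))$\\
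\MKK & $(8,O(\log\log m\cdot\log^2k))$ & $(4,O((\log\log m+\log k)\log k))$\\
\MKM & $(8,O(\log\log m\cdot\log k))$ & $(4,O(\log\log m+\log k))$\\
\MBC & $(8,O(\log\log m\cdot\log k))$ & $(4,O(\log\log m+\log k))$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Techniques}

\subsubsection{Reduction to threshold problems}

At a threshold $t$, an element is a coin that shows heads if $X_e<t$. We use one test per threshold, which tries to collect $k$ heads (independent ones, if the objective involves a matroid). Binary search finds a power of two at which the test falls short, while the test at the next power succeeds. That one shortfall pays for all thresholds that are $k$ times smaller, so only $\log k$ more tests are needed.

For the analysis, we charge the objective to the shortfalls of \emph{all} tests, including those never run. The total charge does not depend on the course of the search, so linearity of expectation finishes the proof. This replaces the surrogate objective of~\cite{WGW} and the claim that characterizes its distribution. It also replaces their second reduction, which runs $\log k$ separate searches.

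\subsubsection{The knapsack problems}

A coin of cost $c$ and tails probability $q$ behaves like $c$ coins of unit cost and tails probability $q^{1/c}$, of which at most one heads is counted. For $k=1$, this reduces the threshold problem to choosing the $B$ smallest numbers in a list.

For general $k$, ``at most one is counted'' says that the copies are parallel in a matroid. So the knapsack problem relaxes to a unit-cost matroid problem, for which greedy is optimal. Greedy abandons a coin's copies only after a heads, so on the original coins it overspends only for its heads and one final coin. We choose the matroid so that the heads are cheap. This replaces the binning procedure, the surrogate policy and the rectangle-covering induction of~\cite[\S4]{WGW}.

\subsubsection{The matroid problems}

The unit-cost lemma just mentioned already solves the threshold problem for \MBC. For \MKM, a brief induction removes adaptivity, and the classical dominance property of the greedy basis does the rest.

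\subsection{Related Work}

The closest work is~\cite{WGW}, and we keep several of its ideas: threshold problems, binary search over powers of two, and ordering coins by $-\log(q_e)/c_e$. For Theorem~\ref{thm:one} our policy is essentially theirs, and only the analysis changes. Lemmas~\ref{lem:unit} and~\ref{lem:outer} are results of theirs, which we reprove in full. The first proof condenses their two-case exchange argument~\cite[\S6]{WGW}. The second keeps their inductive step~\cite[\S5]{WGW} and replaces the remainder by an observation of Gale~\cite{Gale}. What we add is the single-search reduction and the derivation of the knapsack results from the unit-cost case.

Goel, Guha and Munagala~\cite{GGM} obtained a $(1+\varepsilon)$-approximation with $O(\log\log m)$ augmentation against the best non-adaptive set. Appendix~\ref{sec:eps} matches this, for fixed $\varepsilon$, against the best adaptive policy. More recently, Al-Thani and Nagarajan~\cite{AN} used the one-heads threshold problem to minimize the expected cost of finding a near-minimum weight. We know of no earlier simplification of the proofs in~\cite{WGW}.

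Splitting a coin is a probabilistic form of Dantzig's fractional knapsack relaxation~\cite{Dantzig}. The matroid we use to keep heads cheap is related to the cost buckets of~\cite{WGW}, and to the reduction from knapsacks to partition matroids of Gupta, Nagarajan and Ravi~\cite{GNR}. We use only textbook facts about matroids~\cite{Oxley}.

\section{General Framework with Threshold Problems}\label{sec:framework}

We treat the three objectives together. Let $\M$ be a matroid of rank $k$ with rank function $\rho$. Given $S$, run the greedy algorithm on $S$ in order of increasing weight, and pad the list of chosen weights with copies of $m$ until it has length $k$. Call these $k$ numbers the \emph{charges} of $S$, and let $f(S)$ be their sum.\footnote{Padding with $m$ keeps each charge in $\{0,\dots,m\}$, as the framework of~\cite{WGW} requires. If instead $f(S)=\infty$ whenever $S$ contains no basis, then also probe one feasible set that contains a basis. This adds $1$ to the augmentation and preserves the approximation factor.}
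When $\M$ is uniform, $f(S)$ is the sum of the $k$ smallest weights in $S$.

For $0<t\le m$, define the \emph{shortfall}
\[
d_t(S)=k-\rho(\{e\in S: X_e<t\}).
\]
It is non-increasing in both $t$ and $S$. The greedy algorithm picks exactly $\rho(\{e\in S:X_e<t\})$ elements of weight below $t$, so $d_t(S)$ counts the charges that are at least $t$. Put $L=\lfloor\log m\rfloor$. Then
\begin{equation}\label{eq:layers}
f(S)=\sum_{t=1}^m d_t(S)
\qquad\text{and}\qquad
\sum_{j=0}^{L}2^j d_{2^j}(S)\le 2f(S),
\end{equation}
because a charge $y$ contributes $y$ to the first sum and $\sum_{j\ge0:\,2^j\le y}2^j\le 2y$ to the second.

\begin{definition}
A \emph{$\beta$-test at $t$} is a deterministic policy whose set $T$ is always a union of at most $\beta$ feasible sets, and which satisfies $\E[d_t(T)]\le\E[d_t(S^\pi)]$ for every admissible $\pi$.
\end{definition}

\begin{lemma}[Reduction to threshold problems]\label{lem:reduction}
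Given a $\beta$-test at every threshold, Algorithm~\ref{alg:search} is a $\bigl(4,\ \beta(\lceil\log(L+2)\rceil+\lceil\log k\rceil)\bigr)$-approximation.
\end{lemma}

Write \emph{test $j$} for the test at $2^j$, write $T_j$ for its set, and let $D_j=d_{2^j}(T_j)$. A test always starts from scratch, and is told the recorded weight if it asks for an element probed earlier. Thus $T_j$ and $D_j$ are functions of the weights alone, defined whether or not test $j$ is run.

\begin{algorithm}[ht]
\caption{\textsc{OneSearch}}\label{alg:search}
\begin{algorithmic}[1]
\State $J\gets-1$; $K\gets L+1$
\While{$K>J+1$}
  \State $j\gets\lfloor (J+K)/2\rfloor$; run test $j$
  \State \textbf{if} $D_j>0$ \textbf{then} $J\gets j$ \textbf{else} $K\gets j$
\EndWhile
\State $a\gets\max\{0,\,J-\lceil\log k\rceil\}$; run every test $j$ with $a\le j<J$
\State \Return the set $S$ of all probed elements
\end{algorithmic}
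\end{algorithm}

\subsection{Proof of Lemma~\ref{lem:reduction} (Reduction to threshold problems)}

\begin{proof}
The loop runs at most $\lceil\log(L+2)\rceil$ tests, and at most $\lceil\log k\rceil$ follow it. Let $W=\sum_{j=0}^L2^jD_j$. Comparing each test with an optimal policy and applying~\eqref{eq:layers} gives $\E[W]\le2\,\OPT$. So it suffices to show that
\begin{equation}\label{eq:pathwise}
f(S)\le 2W\qquad\text{on every outcome.}
\end{equation}

When the loop ends, either $J=L$, or test $J+1$ was run and had no shortfall. In both cases $d_t(S)=0$ whenever $2^{J+1}\le t\le m$. If $J=-1$, this gives $f(S)=0$. Otherwise $D_J\ge1$, and tests $a,\dots,J$ were all run. For each such $j$, the thresholds $t\in[2^j,2^{j+1})$ have $d_t(S)\le D_j$. Hence
\[
f(S)=\sum_{t=1}^m d_t(S)\le k(2^a-1)+\sum_{j=a}^J2^jD_j .
\]
The last sum is at most $W$. The term $k(2^a-1)$ vanishes if $a=0$, and otherwise is at most $2^J\le2^JD_J\le W$.
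\end{proof}

\subsection{Coins}

It remains to construct tests. Fix $t$, and say that $e$ shows \emph{heads} if $X_e<t$ and \emph{tails} otherwise. Let $p_e$ and $q_e=1-p_e$ be the two probabilities. Minimizing $\E[d_t]$ means maximizing the expected rank of the heads found.

We need only compete with deterministic policies that see just heads or tails. Indeed, we can generate $X_e$ by drawing one sample from each of its two conditional distributions and letting an independent coin choose between them. Once these samples and the policy's own randomness are fixed, the policy is a deterministic function of the coins.

For knapsack constraints we ignore elements of cost above $B$, and take $B$ and the costs to be positive integers.\footnote{Only $\F$ matters. Choose $\eta>0$ so that every infeasible set costs more than $B+\eta$; for rational data, half the reciprocal of a common denominator will do. Raise $B$ by an amount in $[\eta/2,\eta]$ and each cost by at most $\eta/(2|\U|)$, so that all become positive rationals, and rescale. This leaves $\F$ unchanged. The size of the resulting integers is harmless, since coins are split only in the analysis.}
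The \emph{cost order} lists the coins by non-decreasing $q_e^{1/c_e}$.

\section{The \texorpdfstring{\MEK}{Min-Element-Knapsack} Problem}

\thmone*

\begin{proof}
Here $k=1$, so $\E[d_t]$ is the probability of seeing no heads. Let $G$ be the shortest prefix of the cost order with cost at least $B$, or all the coins if there is no such prefix. By Lemma~\ref{lem:reduction}, it suffices to show that flipping $G$ is a $2$-test. The last coin of $G$ is feasible on its own, and so is the rest of $G$.

Given an admissible policy, let $A$ be the feasible set it flips when every answer is tails. The policy sees no heads with probability $\prod_{e\in A}q_e$. Now form a list containing $c_e$ copies of the number $q_e^{1/c_e}\in[0,1]$ for each coin $e$. Then $\prod_{e\in A}q_e$ is a product of at most $B$ entries of the list, while $\prod_{e\in G}q_e$ is a product that includes the $B$ smallest entries, or all of them. Hence $\prod_{e\in G}q_e\le\prod_{e\in A}q_e$.
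\end{proof}

\section{The \texorpdfstring{\MKK}{Min-k-Knapsack} Problem}

\thmtwo*

We use two greedy policies, defined for any matroid $\N$ on the coins. Each scans the coins in a fixed order, and flips a coin unless it is spanned in $\N$ by the heads found so far. In particular, the heads found are always independent in $\N$.
\begin{itemize}
\item $\UG(\N,b)$ scans by non-increasing $p_e$, with ties broken in any fixed way. It stops after $b$ flips.
\item $\TG(\N,B)$ scans in the cost order. It stops once the coins that showed \emph{tails} have total cost at least $B$.
\end{itemize}
Both also stop at the end of the list. The \emph{value} of a policy is the expected rank in $\N$ of the heads it finds.

\begin{lemma}[Unit costs]\label{lem:unit}
$\UG(\N,b)$ has the largest value among policies that make at most $b$ flips.
\end{lemma}

\begin{lemma}[Splitting]\label{lem:split}
The value of $\TG(\N,B)$ is at least that of any policy whose total cost never exceeds $B$.
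\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call a set of coins independent in $\N$ if they can be placed in distinct slots $1,\dots,k$, where slot $i$ accepts only coins of cost at most $B/i$. This is a transversal matroid~\cite{EF}. To check independence, sort the coins by decreasing cost and fill the slots in that order.

The $i$-th most expensive coin of a feasible set costs at most $B/i$, so every feasible set of at most $k$ coins is independent. Thus if an admissible policy finds $h$ heads, their rank in $\N$ is $\min\{k,h\}$. The same holds for $\TG(\N,B)$, whose heads are independent. By Lemma~\ref{lem:split}, its expected shortfall $\E[k-\min\{k,h\}]$ is at most that of any admissible policy.

Next we cover the coins it flips by feasible sets. Its last tails is feasible on its own, and its other tails together cost less than $B$. Its heads fit in the slots, and slots $2^r,\dots,2^{r+1}-1$ hold at most $2^r$ coins of cost at most $B/2^r$ each. So the heads form at most $\lfloor\log k\rfloor+1$ feasible sets. We have a $(\lfloor\log k\rfloor+3)$-test, and Lemma~\ref{lem:reduction} applies.
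\end{proof}

\subsection{Proof of Lemma~\ref{lem:unit} (Unit costs)}

\begin{proof}
We induct on $b$; the case $b\le1$ is clear. Loops never add rank, so delete them, and let $g$ be the first remaining coin in the order (if there is none, every policy has value $0$).

Flipping a coin $e$ leaves an instance with budget $b-1$. After tails its matroid is $\N\setminus e$. After heads it is $\N/e$, and one unit of rank has been gained. By induction, greedy is optimal from then on. So it suffices to find an optimal policy that starts with $g$. Take an optimal policy that starts with some $e\ne g$ and continues greedily.

If $\{e,g\}$ is independent, the second flip is $g$ whatever $e$ shows. Making these two flips in the other order gives the same value.

Otherwise $e$ and $g$ are parallel, and the policy flips $g$ second if $e$ shows tails. Heads on either coin makes the other a loop, and leaves the same matroid $(\N/e)\setminus g=(\N/g)\setminus e$. Let $V_1\ge V_2$ be one plus the optimal values for this matroid with budgets $b-1$ and $b-2$, respectively. Let $V_3$ be the optimal value for $\N\setminus\{e,g\}$ with budget $b-2$. The policy has value
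\[
p_eV_1+q_ep_gV_2+q_eq_gV_3=p_e(V_1-V_2)+(1-q_eq_g)V_2+q_eq_gV_3 .
\]
Exchanging the roles of $e$ and $g$ changes only the first term on the right, which becomes $p_g(V_1-V_2)$. Since $p_g\ge p_e$, the exchanged policy is also optimal.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split} (Splitting)}

\begin{proof}
Replace each coin $e$ by $c_e$ independent \emph{copies} with tails probability $q_e^{1/c_e}$, and let $e$ show heads if some copy does. This gives the original coins their correct joint distribution. Let $\N'$ be the matroid in which copies of a coin are parallel: the rank of a set of copies is the rank in $\N$ of the coins they come from.

A policy of cost at most $B$ can be run on the copies using at most $B$ flips, and it finds heads of the same rank. By Lemma~\ref{lem:unit}, its value is at most that of $\UG(\N',B)$. We break ties so that $\UG$ follows the cost order and scans the copies of each coin consecutively.

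Now run $\UG(\N',B)$ and $\TG(\N,B)$ side by side. Until one of them stops, they skip the same coins. On any other coin $e$, $\UG$ flips copies until one shows heads, which spans the rest, or until all $c_e$ show tails. So the two policies find heads on the same coins, and $\UG$ uses $c_e$ flips on every coin that shows tails. By the time these coins cost $B$ in total, it has run out of flips. Thus $\UG$ stops no later than $\TG$, and its heads have no greater rank.
\end{proof}

\section{The \texorpdfstring{\MKM}{Min-k-Matroid} Problem}

\thmthree*

Let $\Out$ be the constraint matroid, and let $G$ be the basis of $\Out$ built greedily by non-increasing $p_e$. Write $h(S)$ for the number of heads in $S$. The next lemma says that flipping $G$ is a $1$-test, so the theorem follows from Lemma~\ref{lem:reduction}.

\begin{lemma}\label{lem:outer}
For every integer $k\ge0$ and every admissible policy $\pi$,
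\[
\E[\min\{k,h(S^\pi)\}]\le\E[\min\{k,h(G)\}].
\]
\end{lemma}

\begin{proof}
First suppose that $\pi$ flips a fixed independent set $I$. For each $i\le|I|$, the $i$-th largest heads probability in $G$ is at least the $i$-th largest in $I$~\cite{Gale}. Otherwise one of the best $i$ coins of $I$ would extend the first $i-1$ coins of $G$, and greedy would have taken it before its $i$-th coin. Pairing the coins in this order shows that $h(G)$ stochastically dominates $h(I)$.

For general $\pi$, we induct on the rank of $\Out$. We may assume that $k\ge1$ and that $\pi$ flips some coin $e$ first. After either outcome, the rest of $\pi$ is admissible for $\Out/e$, with cap $k$ or $k-1$. By induction, flipping the greedy basis $G'$ of $\Out/e$ is at least as good in both cases. So $\pi$ is no better than the fixed independent set $G'\cup\{e\}$.
\end{proof}

\section{The \texorpdfstring{\MBC}{MinBasis-Cardinality} Problem}

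\thmfour*

\begin{proof}
By Lemma~\ref{lem:unit}, $\UG(\M,B)$ is a $1$-test. Apply Lemma~\ref{lem:reduction}.
\end{proof}

\appendix
\section{A Finer Grid of Thresholds}\label{sec:eps}

The factor $4$ comes from the choice of grid, and the same tests give more.

\begin{lemma}
Let $0<\varepsilon\le1$. Given a $\beta$-test at every threshold, there is a policy that is a
$\bigl((1+\varepsilon)^2,\ \beta\cdot O(\log\log m+\varepsilon^{-1}\log(2k/\varepsilon))\bigr)$-approximation.
\end{lemma}

\begin{proof}
Let $\gamma=1+\varepsilon$. Run Algorithm~\ref{alg:search} with test $j$ at threshold $\gamma^j$, with $L=\lfloor\log_\gamma m\rfloor$, and with $a=\max\{0,J-\lceil\log_\gamma(k/\varepsilon^2)\rceil\}$. The number of tests is as claimed.

Let $I_0=(0,\gamma)$ and $I_j=[\gamma^j,\gamma^{j+1})$ for $j\ge1$. Let $w_j$ be the length of $I_j$, and let $W=\sum_{j=0}^Lw_jD_j$. Since $w_0+\dots+w_j=\gamma^{j+1}$, a charge $y$ contributes at most $\gamma y$ to $\sum_jw_jd_{\gamma^j}$. Hence $\E[W]\le\gamma\,\OPT$.

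Now write $f(S)=\int_0^m d_t(S)\,dt$, and note that $d_t=d_1$ for $t\le1$ because the weights are integers. As before, $f(S)=0$ if $J=-1$. Otherwise the intervals $I_j$ with $j>J$ contribute nothing, and those with $a\le j\le J$ contribute at most $W$ in total. If $a>0$, the remaining intervals contribute at most
\[
k\gamma^a\le\varepsilon^2\gamma^J\le\varepsilon\,w_JD_J\le\varepsilon W .
\]
So $f(S)\le\gamma W$ on every outcome, and $\E[f(S)]\le\gamma^2\,\OPT$.
\end{proof}

Replacing $\varepsilon$ by $\varepsilon/3$ turns the factor $4$ in Theorems~\ref{thm:one}--\ref{thm:four} into $1+\varepsilon$. For fixed $\varepsilon$, the order of the augmentation is unchanged.

\begin{thebibliography}{9}

\bibitem{AN}
H.~Al-Thani and V.~Nagarajan.
Identifying approximate minimizers under stochastic uncertainty.
In \emph{ICALP}, LIPIcs 334, article 8, 2025. arXiv:2504.17019.

\bibitem{Dantzig}
G.~B. Dantzig.
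Discrete-variable extremum problems.
\emph{Operations Research}, 5(2):266--288, 1957.

\bibitem{EF}
J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
\emph{Journal of Research of the National Bureau of Standards}, 69B:147--153, 1965.

\bibitem{Gale}
D.~Gale.
Optimal assignments in an ordered set: an application of matroid theory.
\emph{Journal of Combinatorial Theory}, 4(2):176--180, 1968.

\bibitem{GGM}
A.~Goel, S.~Guha, and K.~Munagala.
How to probe for an extreme value.
\emph{ACM Transactions on Algorithms}, 7(1), article 12, 2010.

\bibitem{GNR}
A.~Gupta, V.~Nagarajan, and R.~Ravi.
Robust and MaxMin optimization under matroid and knapsack uncertainty sets.
arXiv:1012.4962, 2010.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{WGW}
W.~Wang, A.~Gupta, and J.~K. Williams.
Probing to minimize.
In \emph{ITCS}, LIPIcs 215, pages 120:1--120:23, 2022.
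Section and theorem numbers refer to arXiv:2111.01955.

\end{thebibliography}

\end{document}
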